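\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\xb}{\bar x}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Marchal-type lemmas]{Sharp Marchal-type lemmas for the restricted $(N+1)$-body problem with colliding primaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marchal's lemma states that fixed-end local minimizers of the $N$-body action have no interior collisions. Chen and Yu recently proved its analogue for the restricted problem, assuming that the primaries follow a collision-free solution of Newton's equations.

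We remove this assumption. The primaries may follow arbitrary $H^1$ paths and collide with each other, in any dimension $d\ge2$ and for any potential $|x|^{-\al}$ with $0<\al<2$. We also determine exactly which moduli of continuity of the primaries make the lemma true. The free-boundary lemma extends to such primaries for subspaces of dimension at least two. For lines it fails, even when the primaries solve Newton's equations. As applications we obtain hyperbolic, parabolic and relative periodic solutions in the field of colliding primaries.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $0<\al<2$. The $N$-body problem in $\rr^d$ with masses $m_i>0$ and homogeneous potential is the system
\begin{equation}\label{eq:Nbody}
\ddot q_i=-\al\sum_{j\ne i}\frac{m_j(q_i-q_j)}{|q_i-q_j|^{\al+2}},\qquad i=1,\dots,N,
\end{equation}
the Newtonian case being $\al=1$. Its action functional is
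\[
\mathbb A(q;t_1,t_2)=\int_{t_1}^{t_2}\frac12\sum_i m_i|\dot q_i|^2+\sum_{i<j}\frac{m_im_j}{|q_i-q_j|^\al}\,dt .
\]
A path can pass through a collision with finite action, so a minimizer is not automatically a solution. The standard remedy is the following result of Marchal \cite{Mc02}, Chenciner \cite{C02}, and Ferrario and Terracini \cite{FT04}.

\begin{thm}[Marchal's lemma]\label{thm:classical}
A fixed-end local minimizer of $\mathbb A$ with finite action has no collision in $(t_1,t_2)$.
\end{thm}

In the \emph{restricted $(N+1)$-body problem} the paths $q_i$ of the \emph{primaries} are prescribed, and a \emph{massless body} moves according to
\begin{equation}\label{eq:R}
\ddot x=\nabla_xU(x,t),\qquad U(x,t)=\sum_{i=1}^N\frac{m_i}{|x-q_i(t)|^\al}.
\end{equation}
The corresponding action is
\[
\A(x;t_1,t_2)=\int_{t_1}^{t_2}\frac12|\dot x|^2+U(x,t)\,dt\in(0,\infty].
\]
Here the singular set moves, so the time-dependent theory of Barutello, Ferrario and Terracini \cite{BFT08} does not apply. A Marchal-type lemma was obtained only recently.

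\begin{thm}[Chen and Yu {\cite[Theorem 2.1]{CY26}}]\label{thm:CY}
Let $\al=1$ and let $q$ be a collision-free solution of \eqref{eq:Nbody} on $[t_1,t_2]$. Then a fixed-end local minimizer of $\A$ meets no primary in $(t_1,t_2)$.
\end{thm}

Their proof first isolates a collision and then uses Sundman's estimates and a blow-up. Each step views the motion as a Kepler problem with a bounded perturbation, which is no longer possible when the primaries collide with each other. Yet such primaries arise naturally. Paradela and Terracini \cite{PT22} studied rectilinear collision-ejection primaries in a symmetric setting, where angular momentum keeps the massless body away from them. Hsu and Liu \cite{HL24} excluded three-body collisions of minimizers in a one-center-two-body model by extending Sundman's estimates. In this paper we show that Theorem \ref{thm:CY} needs neither the absence of collisions among the primaries nor their equations of motion, and we find the exact regularity that it does need.

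We apply Marchal's idea of averaging over displacements to the minimizer itself, with no preliminary analysis of its collisions. The closest precedent is a lemma of Assouline and Mazzucchelli \cite[Lemma 2.5]{AM26} on free-time minimizers of the $N$-body problem. They combine an average over spheres with a $1/2$-H\"older bound. Their argument needs a superharmonic potential, which for $|x|^{-\al}$ means $\al\le d-2$, and in that range it can be adapted to $H^1$ primaries. It does not reach the planar problem, where spherical averaging increases the potential away from the singularity.

To cover all cases we average against a measure with unbounded support, which replaces $|y|^{-\al}$ by $(|y|^2+h^2)^{-\al/2}$. Its large displacements are not admissible variations, but positivity of $U$ controls them. The outcome is a bound on the time that a minimizer can spend near a primary, and an $H^1$ path through a collision just fails to satisfy this bound.

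\section{Main results}

From now on the primaries $q_i$ are continuous paths that need not satisfy any equation or avoid each other. We put $m=\sum_im_i$. A path $x$ is \emph{collision-free} at $t$ if $x(t)\ne q_i(t)$ for all $i$. Local minimizers are understood in the $H^1$ norm. They always have finite action, by Lemma \ref{lem:finite} below.

\begin{thm}\label{thm:main}
Let $d\ge2$, $0<\al<2$ and $q_1,\dots,q_N\in H^1([t_1,t_2],\rr^d)$. Every fixed-end local minimizer $x$ of $\A$ is collision-free on $(t_1,t_2)$ and is a $C^2$ solution of \eqref{eq:R} there.

If $x$ is a global minimizer, $t_0\in(t_1,t_2)$ and $T=\min\{t_0-t_1,t_2-t_0\}$, then for each $i$
\begin{equation}\label{eq:quant}
|x(t_0)-q_i(t_0)|^2\ge\frac{T}{8\Lambda}\exp\big(-16\Lambda\|\dot x-\dot q_i\|_{L^2}^2\big),\qquad
\Lambda=\frac{C_\al\,\A(x;t_1,t_2)^{\al/2}}{m_i\,T^{1-\al/2}},
\end{equation}
where $C_\al$ depends only on $\al$.
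\end{thm}

\begin{rem}
At a collision singularity $t_*$ of a Newtonian solution, the potential is asymptotic to a constant times $|t-t_*|^{-2/3}$ \cite{PS68}. By conservation of energy the velocities are square integrable. So Theorem \ref{thm:main} covers every continuous $q$ that solves Newton's equations outside finitely many collision moments, whatever the multiplicities.

It also contains Theorem \ref{thm:classical}: each body of a local minimizer of $\mathbb A$ is a local minimizer of the restricted action in which the other bodies are the primaries.
\end{rem}

Our second result decides how rough the primaries may be.

\begin{dfn}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. It is \emph{admissible} for $(d,\al)$ if the following holds for all $N$, all masses and all $t_1<t_2$: whenever $|q_i(t)-q_i(s)|\le C\omega(|t-s|)$ for some $C$ and all $i,s,t$, every fixed-end local minimizer of $\A$ is collision-free on $(t_1,t_2)$.
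\end{dfn}

\begin{thm}\label{thm:sharp}
A modulus $\omega$ is admissible if and only if
\begin{equation}\label{eq:criterion}
\begin{cases}
\displaystyle\liminf_{t\to0^+}\,t^{-1/d}\omega(t)=0,&\text{when }\al\ge d-2;\\[6pt]
\displaystyle\int_0^1\omega(t)^{-\al-2}\,dt=\infty,&\text{when }\al<d-2.
\end{cases}
\end{equation}
\end{thm}

\begin{rem}
In the Newtonian case, the lemma therefore holds for all primaries with H\"older exponent $\beta\in(0,1]$ exactly when $\beta>1/2$ for $d=2$, $\beta>1/3$ for $d=3$, and $\beta\ge1/3$ for $d\ge4$.
\end{rem}

We turn to free boundaries. For nonempty sets $X_1,X_2\subset\rr^d$, write as in \cite{CY26}
\[
B_{t_1,t_2}(X_1,X_2)=\{x\in H^1([t_1,t_2],\rr^d):x(t_1)\in X_1,\ x(t_2)\in X_2\}.
\]
For collision-free Newtonian primaries, \cite[Theorem 2.2(a)]{CY26} excludes a collision at $t_j$ whenever $X_j$ is a proper linear subspace of positive dimension. The next two theorems determine the dimensions for which this survives collisions of the primaries.

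\begin{thm}\label{thm:free}
Let the primaries be $H^1$ paths and let $x$ be a local minimizer of $\A$ in $B_{t_1,t_2}(X_1,X_2)$. Then $x$ is collision-free on $(t_1,t_2)$. If $X_j$ is an affine subspace of dimension at least two, then $x$ is also collision-free at $t_j$, and $\dot x(t_j)\perp X_j$.
\end{thm}

\begin{thm}\label{thm:line}
Let $\al=1$, $d\ge2$, and let $e\in\rr^d$ be a unit vector. There are $N$, positive masses, a solution $q_i(t)=t^{2/3}a_ie$ of \eqref{eq:Nbody} for $t>0$, and a point $y_*\in\rr^d$ with the following property. For every $T>0$, the path $x_*(t)=t^{2/3}y_*$ is the unique global minimizer of $\A$ in $B_{0,T}(\rr e,\{x_*(T)\})$. In particular the minimizer collides with all the primaries at $t=0$.
\end{thm}

\begin{rem}
Our example has a very large $N$. We do not determine the least $N$ for which the lemma fails for lines.
\end{rem}

Finally we give two applications. The first extends \cite[Theorems 2.3 and 2.4]{CY26} to primaries that may collide and may be unbounded.

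\begin{thm}\label{thm:unbounded}
Let $\al=1$, $q_i\in H^1_{loc}([t_0,\infty),\rr^d)$ and $x_0\in\rr^d$. In each of the following cases there is a path $x$ with $x(t_0)=x_0$ that is a collision-free solution of \eqref{eq:R} on $(t_0,\infty)$ and has the stated behavior as $t\to\infty$.
\begin{enumerate}
\item[(a)] If $v\in\rr^d$ and $\liminf_{t\to\infty}|q_i(t)/t-v|>0$ for all $i$, then $\dot x(t)\to v$. If moreover $q_i(t)=o(t)$ for all $i$, then $x(t)=tv+m|v|^{-3}(\ln t)\,v+o(\ln t)$.
\item[(b)] If $e$ is a unit vector and $q_i(t)=O(t^\beta)$ for some $\beta<1/2$ and all $i$, then $x(t)=(9m/2)^{1/3}t^{2/3}e+O(t^{1/2})$ and $\dot x(t)\to0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:bounded}
Let $q_i\in H^1_{loc}(\rr,\rr^d)$. Suppose that $U(gx,t+T)=U(x,t)$ for all $(x,t)$, where $T>0$ and $g\in O(d)$ does not have the eigenvalue $1$. Then \eqref{eq:R} has a collision-free solution on $\rr$ with $x(t+T)=gx(t)$.
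\end{thm}

\section{A Marchal-type lemma for fixed ends}\label{sec:fixed}

Throughout, $C$ and $c$ denote positive constants that may change from line to line, and $|S|$ is the Lebesgue measure of a set $S$. We omit the time interval in $\A$ when it is clear.

For a linear subspace $X\subset\rr^d$ of dimension $k\ge2$, let $P$ be the probability measure on $X$ with density proportional to $(1+|z|^2)^{\al/2-k}$. For $\al=1$ it is the Kuzmin disk ($k=2$) or the Plummer sphere ($k=3$) of galactic dynamics \cite{BT08}. When $k=d$, the next inequality is a classical identity, familiar from the sharp Hardy--Littlewood--Sobolev inequality \cite{Li83}. We use the same stereographic argument.

\begin{lem}\label{lem:soft}
For all $y\in\rr^d$ and $h\ge0$,
\[
\int_X|y+hz|^{-\al}\,dP(z)\le(|y|^2+h^2)^{-\al/2}.
\]
\end{lem}

\begin{proof}
By scaling and symmetry, we may take $h=1$ and replace $z$ by $-z$. Let $\Sigma(y)=(2y,|y|^2-1)/(1+|y|^2)\in S^d$ and $n=(0,1)\in S^d$. Then
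\[
|\Sigma(y)-\Sigma(z)|^2=\frac{4|y-z|^2}{(1+|y|^2)(1+|z|^2)},\qquad |n-\Sigma(z)|^2=\frac4{1+|z|^2}.
\]
For $\xi\in S^d$ put $f(\xi)=\int_X|\xi-\Sigma(z)|^{-\al}(1+|z|^2)^{-k}dz$. The two formulas give
\[
\frac{f(\Sigma(y))}{f(n)}=(1+|y|^2)^{\al/2}\int_X|y-z|^{-\al}\,dP(z),
\]
so it suffices to show that $f(\xi)\le f(n)$.

The map $\Sigma$ carries the measure $(1+|z|^2)^{-k}dz$ on $X$ to a multiple of surface measure on the unit sphere $S^k$ of $X\times\rr$. Hence
\[
f(\xi)=c\int_{S^k}(2-2\lambda\eta_1)^{-\al/2}\,d\eta,
\]
where $\lambda\in[0,1]$ is the length of the projection of $\xi$ to $X\times\rr$. The right side is an even convex function of $\lambda\in[-1,1]$. It is therefore largest at $\lambda=1$, which is the value of $\lambda$ for $\xi=n$.
\end{proof}

\begin{lem}\label{lem:finite}
Every $x\in H^1([t_1,t_2],\rr^d)$ is an $H^1$ limit of paths with the same endpoints and finite action.
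\end{lem}

\begin{proof}
Let $\chi(t)=((t-t_1)(t_2-t))^\theta$ with $1/2<\theta<1/\al$. Then $\chi\in H^1_0$, and Lemma \ref{lem:soft} gives
\[
\int_X\int_{t_1}^{t_2}U(x+\chi z,t)\,dt\,dP(z)\le m\int_{t_1}^{t_2}\chi^{-\al}\,dt<\infty .
\]
So $\A(x+\chi z)<\infty$ for almost every $z\in X$, and $z$ can be taken arbitrarily small.
\end{proof}

The following proposition is the main estimate. It uses no regularity of the primaries.

\begin{prop}\label{prop:occupation}
Let $\chi:[t_1,t_2]\to[0,1]$ be Lipschitz and $J=\{\chi=1\}$. Let $x\in H^1$ have action $A<\infty$, and suppose that for some $\ep\in(0,\infty]$
\[
\A(x+\chi z)\ge\A(x)\qquad\text{for all }z\in X\text{ with }|z|\le\ep .
\]
Put $r_i=x-q_i$, $p=k-\al$ and $L=\frac12\int\dot\chi^2\,dt+A\ep^{-2}$. Then for each $i$:
\begin{enumerate}
\item[(a)] if $p<2$, or if $k=d=3$ and $\al=1$, then for all $h>0$
\[
m_i\,\big|\{t\in J:|r_i(t)|\le h\}\big|\le C_{k,\al}\,L^{p/2}A^{1-p/2}\,h^k;
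\]
\item[(b)] if $p>2$, then $\int_J|r_i|^{-\al-2}\,dt<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F(z)=\int_{t_1}^{t_2}U(x+\chi z,t)\,dt\in[0,\infty]$. We claim that
\begin{equation}\label{eq:second}
F(0)-\tfrac12\big(F(z)+F(-z)\big)\le\min\{L|z|^2,A\}\qquad\text{for all }z\in X.
\end{equation}
The left side is at most $F(0)\le A$, and $A\le L|z|^2$ if $|z|>\ep$. If $|z|\le\ep$, add the hypotheses for $z$ and $-z$. The terms $\pm\int\dot\chi\,\dot x\cdot z\,dt$ cancel, and the left side of \eqref{eq:second} is at most $\frac12|z|^2\int\dot\chi^2dt$. This proves the claim.

Replace $z$ by $hz$ in \eqref{eq:second} and integrate against the even measure $P$. By Tonelli's theorem and Lemma \ref{lem:soft},
\[
\sum_jm_j\int_{t_1}^{t_2}|r_j|^{-\al}-(|r_j|^2+h^2\chi^2)^{-\al/2}\,dt\le\int_X\min\{Lh^2|z|^2,A\}\,dP(z).
\]
Every integrand on the left is nonnegative. We may therefore discard the other primaries and the times outside $J$:
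\begin{equation}\label{eq:key}
m_i\int_J|r_i|^{-\al}-(|r_i|^2+h^2)^{-\al/2}\,dt\le\int_X\min\{Lh^2|z|^2,A\}\,dP(z).
\end{equation}

Suppose that $p<2$; note that $p>0$. The density of $P$ is at most $C|z|^{-k-p}$. By scaling, the right side of \eqref{eq:key} is at most $CA^{1-p/2}(Lh^2)^{p/2}$. The function $s^{-\al}-(s^2+h^2)^{-\al/2}$ decreases in $s>0$, so the integrand on the left is at least $(1-2^{-\al/2})h^{-\al}$ where $|r_i|\le h$. This gives (a).

If $k=d=3$ and $\al=1$, average \eqref{eq:second} over the sphere $|z|=2h$ instead. The mean of $|r_j+\chi z|^{-1}$ is $1/\max\{|r_j|,2h\chi\}$, by Newton's theorem. The same reasoning gives $m_i|\{t\in J:|r_i|\le h\}|/(2h)\le4Lh^2$, which is (a).

If $p>2$, then $P$ has a finite second moment, so the right side of \eqref{eq:key} is $O(h^2)$. Divide by $h^2$ and let $h\to0$. Fatou's lemma gives (b).
\end{proof}

\begin{lem}\label{lem:hardy}
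Let $r\in H^1([0,\tau],\rr^d)$ satisfy $|\{t:|r(t)|\le h\}|\le\Lambda h^2$ for all $h>0$. Then
\[
|r(0)|^2\ge\frac{\tau}{4\Lambda}\exp\big(-16\Lambda\|\dot r\|_{L^2}^2\big)>0 .
\]
\end{lem}

\begin{proof}
Put $b=|r(0)|$ and $\rho(s)=\int_0^s|\dot r|\,dt$. We may assume that $4\Lambda b^2<\tau$. Since $|r|\le b+\rho(s)$ on $[0,s]$, we have $s\le\Lambda(b+\rho(s))^2$. Thus $\rho(s)^2\ge s/(4\Lambda)$ for $s\ge4\Lambda b^2$. By Hardy's inequality,
\[
4\|\dot r\|^2_{L^2}\ge\int_0^\tau\frac{\rho(s)^2}{s^2}\,ds\ge\frac1{4\Lambda}\int_{4\Lambda b^2}^\tau\frac{ds}s .
\]
This forces $b>0$ and gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t_0\in(t_1,t_2)$ and let $T$ be as in the statement. Let $\chi$ be the piecewise linear function that equals $1$ for $|t-t_0|\le T/2$, vanishes for $|t-t_0|\ge T$, and is affine in between. Then $\frac12\int\dot\chi^2dt=2/T$.

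Apply Proposition \ref{prop:occupation}(a) with $X$ any plane, so that $p=2-\al<2$. It shows that the $H^1$ path $x-q_i$ satisfies the hypothesis of Lemma \ref{lem:hardy} on $[t_0,t_0+T/2]$. Hence $x(t_0)\ne q_i(t_0)$. For a global minimizer we can take $\ep=\infty$, so $L=2/T$, and we obtain \eqref{eq:quant}.

As $x$ is collision-free on $(t_1,t_2)$, it satisfies \eqref{eq:R} there in the weak sense. The right side is continuous, so $x$ is $C^2$.
\end{proof}

The necessity of \eqref{eq:criterion} is a consequence of the following result, which we prove in the next section.

\begin{prop}\label{prop:example}
Suppose that the modulus $\omega$ violates \eqref{eq:criterion}. Then there are $T>0$, a mass $m>0$ and a single primary $q:[-T,T]\to\rr^d$ with $|q(t)-q(s)|\le C\omega(|t-s|)$, such that the unique global minimizer $x$ of $\A$ with $x(\pm T)=0$ satisfies $x(0)=q(0)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
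It remains to prove sufficiency. Suppose that a local minimizer has $x(t_0)=q_i(t_0)$ for some $t_0\in(t_1,t_2)$. For small $\tau>0$ and $t_0\le t\le t_0+\tau$,
\[
|r_i(t)|\le\Omega(\tau):=C\omega(\tau)+\sqrt\tau\,\|\dot x\|_{L^2(t_0,t_0+\tau)}=C\omega(\tau)+o(\sqrt\tau).
\]
We use Proposition \ref{prop:occupation} with $X=\rr^d$ and the same $\chi$ as above.

If $\al\ge d-2$, part (a) applies and gives $\tau\le C\Omega(\tau)^d$. As $\sqrt\tau\le\tau^{1/d}$, it follows that $\liminf_{\tau\to0}\tau^{-1/d}\omega(\tau)>0$.

If $\al<d-2$, part (b) shows that $\Omega^{-\al-2}$ is integrable near $0$. Since $\Omega$ is nondecreasing, $\tau\,\Omega(\tau)^{-\al-2}$ is bounded, so $\Omega(\tau)\ge c\sqrt\tau$. Hence $\Omega\le C\omega$ near $0$, and $\omega^{-\al-2}$ is integrable.

In both cases \eqref{eq:criterion} fails.
\end{proof}

\section{Proof of Proposition \ref{prop:example}}

Write $K(y)=|y|^{-\al}$. Convexity of $s\mapsto s^{-\al/2}$, applied at $s=|y|^2$, gives
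\begin{equation}\label{eq:convex}
K(y+w)-K(y)-\nabla K(y)\cdot w\ge-\frac\al2|y|^{-\al-2}|w|^2\qquad(y\ne0,\ w\in\rr^d).
\end{equation}

We shall choose the relative path $r=x-q$ first. For $\vph\in H^1_0([-T,T],\rr^d)$ put $E=\int|\dot\vph|^2dt$. Suppose that we have a continuous path $r$ with $r(0)=0$ and $\int K(r)\,dt<\infty$, a bounded linear functional $\ell$ on $H^1_0$, and a constant $C_*>0$ such that
\begin{equation}\label{eq:goal}
\mathcal R(\vph):=\int_{-T}^TK(r+\vph)-K(r)\,dt-\ell(\vph)\ge-C_*E\qquad\text{for all }\vph\in H^1_0 .
\end{equation}
Take $0<m<1/(2C_*)$. Define $x\in H^1_0$ by requiring $\int\dot x\cdot\dot\vph\,dt=-m\ell(\vph)$ for all $\vph$, and put $q=x-r$. Then $x(0)=q(0)$, and for $\vph\ne0$
\[
\A(x+\vph)-\A(x)=\tfrac12E+m\mathcal R(\vph)>0 .
\]
So it suffices to arrange \eqref{eq:goal} and to check the modulus of $q$.

\subsection{The case $\al<d-2$}
Here $\omega^{-\al-2}$ is integrable near $0$. Take $T=1$, a unit vector $e$, and
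\[
r(t)=\omega(|t|)e,\qquad \ell(\vph)=\int_{-1}^1\nabla K(r)\cdot\vph\,dt .
\]
The functions $K(r)$, $\nabla K(r)$ and $|r|^{-\al-2}$ are integrable, and $|\vph|^2\le E$. So \eqref{eq:goal} follows from \eqref{eq:convex}. Since $\ddot x=m\nabla K(r)\in L^1$, the path $x$ is Lipschitz. By concavity, $\omega$ is subadditive and $t\le C\omega(t)$ on $[0,2]$. Thus $q$ has the required modulus.

\subsection{The case $\al\ge d-2$}
Now $t^{1/d}\le C\omega(t)$ on bounded intervals. Since $H^1\subset C^{1/2}\subset C^{1/d}$, it suffices to find $r\in C^{1/d}$ satisfying \eqref{eq:goal}. We use a space-filling curve. Let $Q=[-1,1]^d$.

\begin{lem}\label{lem:peano}
Let $f:Q\to[1,2]$ be a Borel function. There are $T>0$ and $r\in C^{1/d}([-T,T],Q)$ such that $c|t|^{1/d}\le|r(t)|\le C|t|^{1/d}$ and
\[
\int_{-T}^Tu(r(t))\,dt=\int_Qu(y)f(y)\,dy\qquad\text{for every Borel }u\ge0 .
\]
\end{lem}

\begin{proof}
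There is a measure-preserving map of class $C^{1/d}$ from $[0,1]$ onto $[0,1]^d$ \cite{Mi80}. The shell $S=Q\setminus(-\frac12,\frac12)^d$ is a connected union of finitely many closed cubes. Place a scaled copy of this curve in each cube. Any two points of $S$ can be joined by finitely many subarcs of these copies, run forward or backward.

We can therefore concatenate finitely many such subarcs, using each whole copy at least once, into a $C^{1/d}$ path $\rho:[2^{-d},1]\to S$ from $e_1/2$ to $e_1=(1,0,\dots,0)$. The image of Lebesgue measure under $\rho$ has a density on $S$ that lies between two positive constants.

Extend $\rho$ to $[0,1]$ by $\rho(2^{-d}t)=\rho(t)/2$ and $\rho(0)=0$. Then $|\rho(t)|$ is comparable to $t^{1/d}$, and by self-similarity the density $f_0$ on $Q$ has the same bounds. For $s<t$ we have $|\rho(t)-\rho(s)|\le C(t-s)^{1/d}$. This follows by scaling if $s\ge2^{-d}t$, and from the bound on $|\rho|$ otherwise.

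Finally, the time change $\theta(t)=\frac12\int_0^t(f/f_0)(\rho(s))\,ds$ is bi-Lipschitz. Take $T=\theta(1)$ and $r(\pm\theta(t))=\rho(t)$.
\end{proof}

Put $p=d-\al\in(0,2]$. We choose exponents $\kappa$ and $\gamma$ so that
\begin{equation}\label{eq:kappa}
\frac{3d}2-\frac\kappa p(\al+1)>\frac\kappa2 .
\end{equation}
At $\kappa=p$ this reads $d-1>\al/2$, which is true. If $p=2$, take $\kappa=2$ and $\gamma=1$. If $p<2$, take $\kappa\in(p,2)$ close enough to $p$, and $\gamma=(\kappa-p)/2$. In either case $p\le\kappa\le2$, so \eqref{eq:kappa} implies
\begin{equation}\label{eq:kappa2}
\al+1+\frac\kappa2<\frac{3d}2 .
\end{equation}

Let $r$ be given by Lemma \ref{lem:peano} with $f(y)=1+\min\{|y|,1\}^\gamma$. For $\vph\in H^1_0$ write $z=\vph(0)$, $h=|z|$ and $\psi=\vph-z$. Then
\[
h^2\le TE,\qquad|\psi(t)|\le\sqrt{E|t|}.
\]
By \eqref{eq:kappa2}, $\ell(\vph)=\int\nabla K(r)\cdot\psi\,dt$ converges absolutely and defines a bounded functional. We have
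\[
\mathcal R(\vph)=\Phi(z)-\Phi(0)+\int_{-T}^T\Theta\,dt,
\]
where
\[
\Phi(z)=\int_QK(y+z)f(y)\,dy<\infty,\qquad \Theta=K(r+z+\psi)-K(r+z)-\nabla K(r)\cdot\psi .
\]
We estimate $\mathcal R$ in three steps, assuming $h\le1/2$.

\emph{Step 1: constant displacements.} Let $B_s$ be the ball of radius $s$ about $0$. Then
\[
f=2\cdot1_Q-\gamma\int_0^11_{B_s}\,s^{\gamma-1}ds .
\]
The function $K*1_Q$ is even and smooth in the interior of $Q$, so its values at $z$ and $0$ differ by $O(h^2)$. The function $V_s=K*1_{B_s}$ is largest at $0$, because $B_s$ is a superlevel set of $K$. For $s\le h/3$ we have $V_s(z)\le(2s)^{-\al}|B_s|$ and $V_s(0)\ge s^{-\al}|B_s|$, so $V_s(0)-V_s(z)\ge cs^p$. Integrating in $s$ gives
\begin{equation}\label{eq:step1}
\Phi(z)-\Phi(0)\ge ch^{p+\gamma}-Ch^2 .
\end{equation}

\emph{Step 2: the times when $|r|>2h$.} Apply \eqref{eq:convex} at $y=r+z$, and use $|\nabla K(r+z)-\nabla K(r)|\le Ch|r|^{-\al-2}$ together with $h/|r|\le(h/|r|)^{\kappa/2}$. This gives
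\[
\Theta\ge-C|r|^{-\al-2}E|t|-Ch^{\kappa/2}|r|^{-\al-1-\kappa/2}\sqrt{E|t|}.
\]
Recall that $|r|\ge c|t|^{1/d}$. The first term is integrable because $\al+2<2d$, and the second by \eqref{eq:kappa2}. So these times contribute at least $-CE-Ch^{\kappa/2}\sqrt E$ to $\int\Theta\,dt$.

\emph{Step 3: the times when $|r|\le2h$.} We may assume $h>0$. These times satisfy $|t|\le Ch^d$. Put $\delta=h^{\kappa/p}$ and $K_\delta=\min\{K,\delta^{-\al}\}$. Since $K\ge K_\delta$ and $K_\delta$ has Lipschitz constant $\al\delta^{-\al-1}$,
\[
\Theta\ge-(K-K_\delta)(r+z)-\al\big(\delta^{-\al-1}+|r|^{-\al-1}\big)\sqrt{E|t|}.
\]
By Lemma \ref{lem:peano}, $\int(K-K_\delta)(r+z)\,dt\le2\int_{B_\delta}K\,dy=Ch^\kappa$. By \eqref{eq:kappa} and \eqref{eq:kappa2},
\[
\int_{|t|\le Ch^d}\big(\delta^{-\al-1}+|r|^{-\al-1}\big)\sqrt{|t|}\,dt\le Ch^{3d/2}\big(\delta^{-\al-1}+h^{-\al-1}\big)\le Ch^{\kappa/2}.
\]
So these times contribute at least $-Ch^\kappa-Ch^{\kappa/2}\sqrt E$.

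The three steps, with $h^2\le TE$ and $2h^{\kappa/2}\sqrt E\le h^\kappa+E$, give
\[
\mathcal R(\vph)\ge ch^{p+\gamma}-Ch^\kappa-CE .
\]
If $p=2$, then $h^\kappa\le TE$. If $p<2$, then $p+\gamma<\kappa$. In either case there is $h_0\in(0,1/2]$ such that $\mathcal R(\vph)\ge-CE$ whenever $h\le h_0$. If $h>h_0$, then $E\ge h_0^2/T$, and positivity of $K$ gives $\mathcal R(\vph)\ge-\Phi(0)-C\sqrt E\ge-CE$. This proves \eqref{eq:goal} and the proposition. \qed

\section{Marchal-type lemmas for free boundaries}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The interior statement follows from Theorem \ref{thm:main}. For the boundary statement we may assume $j=1$, by reversing time. Let $X$ be a plane parallel to $X_1$. Let $\chi$ equal $1$ on the first half of $[t_1,t_2]$ and decrease linearly to $0$ on the second half. Then $x+\chi z\in B_{t_1,t_2}(X_1,X_2)$ for all $z\in X$. Proposition \ref{prop:occupation}(a) and Lemma \ref{lem:hardy} show that $x(t_1)\ne q_i(t_1)$ for every $i$.

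Hence $x$ is $C^2$ on $[t_1,t_2)$. The first variation, for variations supported near $t_1$ with initial value parallel to $X_1$, gives $\dot x(t_1)\perp X_1$.
\end{proof}

For the rest of this section $\al=1$. The idea behind Theorem \ref{thm:line} is to eject two heavy primaries very fast along the line, so that one of them runs close to any path starting elsewhere on it. Two bodies alone cannot move in this way on a parabolic orbit. They can when joined by a chain of many light bodies, as the next lemma shows. It uses Moulton's collinear central configurations \cite{Mo10}; for their behavior as $N\to\infty$, see \cite{Ln98}.

\begin{lem}\label{lem:chain}
For any $R\ge2$ and $\mu_0\in(0,1]$, there are $N$, positive masses with $m_1=m_N=1$ and $m_2+\dots+m_{N-1}\le\mu_0$, and numbers $-R=a_1<\dots<a_N=R$, such that $q_i(t)=t^{2/3}a_ie$ solves \eqref{eq:Nbody} for $t>0$.
\end{lem}

\begin{proof}
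Let $N=n+2$, and give each of the $n$ inner bodies the mass $\mu/n$, where $0<\mu\le\mu_0$. The paths $t^{2/3}a_ie$ solve \eqref{eq:Nbody} exactly when $a$ is a critical point of
\[
G(a)=\frac19\sum_im_ia_i^2+W(a),\qquad W(a)=\sum_{i<j}\frac{m_im_j}{a_j-a_i}.
\]
On the cone $a_1<\dots<a_N$, the function $G$ has positive definite Hessian and tends to $\infty$ at the boundary and at infinity. So it has a unique critical point, its minimum, which depends continuously on $\mu$. By uniqueness and symmetry, $a_N=-a_1=:R_n(\mu)$.

Euler's identity gives $W(a)=\frac29\sum m_ia_i^2\le\frac23R_n(\mu)^2$. For $1\le l\le n/2$, consider the $n-l$ differences $a_{i+l}-a_i$ between inner bodies. Their sum is at most $2lR_n(\mu)$. By the Cauchy--Schwarz inequality, the sum of their reciprocals is at least $n^2/(8lR_n(\mu))$. Hence
\[
R_n(\mu)^3\ge\frac{3\mu^2}{16}\sum_{l\le n/2}\frac1l ,
\]
and we can fix $n$ with $R_n(\mu_0)\ge R$.

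On the other hand, comparison with equally spaced points in $[-1,1]$ gives
\[
\tfrac29R_n(\mu)^2\le G(a)\le\tfrac29+\tfrac12+o(1)\qquad\text{as }\mu\to0 .
\]
So $R_n(\mu)<2$ for small $\mu$. By the intermediate value theorem, $R_n(\mu)=R$ for some $\mu\in(0,\mu_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Apply Lemma \ref{lem:chain} with $R=10^6$ and $\mu_0=R^{-3}$. The function
\[
V(y)=\frac19|y|^2+\sum_i\frac{m_i}{|y-a_ie|}
\]
attains its minimum $V_*$ at some point $y_*$. Evaluating it at a point $y\perp e$ with $|y|=1/R$ gives
\begin{equation}\label{eq:Vstar}
V_*\le\frac2R+\frac{10}{9R^2}.
\end{equation}
Along any $H^1$ path, for almost every $t>0$,
\begin{equation}\label{eq:calib}
\frac12|\dot x|^2+U(x,t)=\frac12\Big|\dot x-\frac{2x}{3t}\Big|^2+\frac d{dt}\frac{|x|^2}{3t}+t^{-2/3}V(t^{-2/3}x).
\end{equation}
If $x(0)=0$, then $|x(t)|^2/t\to0$ as $t\to0$. So \eqref{eq:calib} shows that $x_*(t)=t^{2/3}y_*$ is the unique minimizer among paths from $0$ to $x_*(T)$, and that
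\[
\A(x_*;0,T)=\frac{|x_*(T)|^2}{3T}+3V_*T^{1/3}.
\]

Now let $x(0)\in\rr e\setminus\{0\}$ and $x(T)=x_*(T)$. We must show that $\Delta:=\A(x;0,T)-\A(x_*;0,T)$ is positive. The scaling $x\mapsto\lambda^{2/3}x(\cdot/\lambda)$ fixes $x_*$ and the primaries, and multiplies actions by $\lambda^{1/3}$. So we may assume $x(0)=\pm Re$. The estimates below are the same for both signs, and we take $x(0)=Re$. Extending $x$ by $x_*$, we may also assume $T\ge s:=R^3$.

By \eqref{eq:calib} on $[s,T]$ and \eqref{eq:Vstar},
\begin{equation}\label{eq:Delta}
\Delta\ge\A(x;0,s)-\frac{|x(s)|^2}{3s}-3V_*R\ge\A(x;0,s)-\frac{|x(s)|^2}{3s}-6-\frac{10}{3R}.
\end{equation}
Put $E=\int_0^s|\dot x|^2dt$, so that $|x(t)-Re|\le\sqrt{Et}$ on $[0,s]$. First,
\[
\frac{|x(s)|^2}{3s}\le\frac{5R^2+\frac54Es}{3s}=\frac5{3R}+\frac{5E}{12}.
\]
Next, on $[1,s]$ we have $|x-q_1|+|x-q_N|\le2Rt^{2/3}+2\sqrt{Et}$. Hence
\[
U(x,t)\ge\frac2{Rt^{2/3}+\sqrt{Et}}\ge\frac2{Rt^{2/3}}-\frac{2\sqrt E}{R^2t^{5/6}},
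\]
and therefore
\[
\int_1^sU\,dt\ge6-\frac6R-\frac{12\sqrt E}{R^{3/2}}\ge6-\frac6R-\frac E{24}-\frac{864}{R^3}.
\]
Finally, on $[0,1]$ we have $|x-q_N|\le R(1-t)+\sqrt E$, so
\[
\int_0^1U\,dt\ge\frac1R\ln\Big(1+\frac R{\sqrt E}\Big),
\]
which is read as $\infty$ if $E=0$. Inserting these three estimates in \eqref{eq:Delta} gives
\[
\Delta\ge\frac E{24}+\frac1R\Big[\ln\Big(1+\frac R{\sqrt E}\Big)-12\Big].
\]
If $E\le1$, this is positive because $\ln10^6>12$. If $E\ge1$, it is positive because $1/24>12/R$.
\end{proof}

\section{Applications: unbounded solutions}

Let $\al=1$. We minimize a renormalized action, following \cite{BDFT21,PT24} and \cite[Section 6]{CY26}. Inequality \eqref{eq:convex} lets us treat both parts of Theorem \ref{thm:unbounded} together.

\begin{prop}\label{prop:shadow}
Let $q_i\in H^1_{loc}([t_0,\infty),\rr^d)$. Suppose that $\xb\in C^2([t_0,\infty),\rr^d)$ satisfies
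\[
\limsup_{t\to\infty}\ t^2\sum_i\frac{m_i}{|\xb-q_i|^3}<\frac14,\qquad\int^\infty\sqrt t\,\big|\ddot\xb-\nabla_xU(\xb,t)\big|\,dt<\infty .
\]
Then there is a path $x$ with $x(t_0)=\xb(t_0)$ and $|x(t)-\xb(t)|\le C\sqrt{t-t_0}$ that is a collision-free solution of \eqref{eq:R} on $(t_0,\infty)$.
\end{prop}

\begin{proof}
Choose $\theta<1/4$ and $T>t_0$ such that $\sum_im_i|\xb-q_i|^{-3}\le\theta(t-t_0)^{-2}$ for $t\ge T$. Let $\D$ be the Hilbert space of $\vph\in H^1_{loc}([t_0,\infty),\rr^d)$ with $\vph(t_0)=0$ and finite norm $\|\vph\|=\|\dot\vph\|_{L^2}$. On this space
\[
|\vph(t)|\le\|\vph\|\sqrt{t-t_0},\qquad\int_{t_0}^\infty\frac{|\vph|^2}{(t-t_0)^2}\,dt\le4\|\vph\|^2 .
\]
Define $\mathcal J=\mathcal J_1+\mathcal J_2+\mathcal J_3$ on $\D$ by
\begin{align*}
\mathcal J_1(\vph)&=\frac12\|\vph\|^2-\frac\theta2\int_T^\infty\frac{|\vph|^2}{(t-t_0)^2}\,dt,\\
\mathcal J_2(\vph)&=-\int_{t_0}^T\ddot\xb\cdot\vph\,dt+\int_T^\infty\big(\nabla_xU(\xb,t)-\ddot\xb\big)\cdot\vph\,dt,\\
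\mathcal J_3(\vph)&=\int_{t_0}^TU(\xb+\vph,t)\,dt\\
&\quad+\int_T^\infty U(\xb+\vph,t)-U(\xb,t)-\nabla_xU(\xb,t)\cdot\vph+\frac{\theta|\vph|^2}{2(t-t_0)^2}\,dt .
\end{align*}
The first term is a continuous quadratic form with $\mathcal J_1(\vph)\ge\frac12(1-4\theta)\|\vph\|^2$. The second is a bounded linear functional. The integrands of the third are nonnegative by \eqref{eq:convex}, so it is weakly lower semicontinuous by Fatou's lemma. By Lemma \ref{lem:finite}, $\mathcal J$ is finite at some $\vph$ supported in $[t_0,T]$. Hence $\mathcal J$ has a minimizer $\vph$.

If $\psi\in\D$ agrees with $\vph$ on $[S,\infty)$, an integration by parts gives
\[
\mathcal J(\psi)-\mathcal J(\vph)=\A(\xb+\psi;t_0,S)-\A(\xb+\vph;t_0,S).
\]
So $x=\xb+\vph$ is a fixed-end minimizer on every $[t_0,S]$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
In both cases we choose $\xb$ with $\xb(t_0)=x_0$ and prescribe it for large $t$.

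(a) Take $\xb=tv$. Then $|\xb-q_i|\ge ct$ for large $t$, so Proposition \ref{prop:shadow} applies. The solution has $x=tv+O(\sqrt t)$ and hence $\ddot x=O(t^{-2})$. Thus $\dot x$ converges, necessarily to $v$. If all $q_i=o(t)$, then $v\ne0$ and $\ddot x=-m|v|^{-3}t^{-2}v+o(t^{-2})$. Integrating twice gives the expansion.

(b) Take $\xb=(9m/2)^{1/3}t^{2/3}e$, so that $\ddot\xb=-m\xb/|\xb|^3$. The upper limit in Proposition \ref{prop:shadow} equals $2/9<1/4$, and $\ddot\xb-\nabla_xU(\xb,t)=O(t^{\beta-2})$. So the proposition applies. The solution has $\ddot x=O(t^{-4/3})$ and $x=o(t)$, whence $\dot x\to0$.
\end{proof}

\section{Applications: bounded solutions}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Consider the $H^1$ paths on $[0,T]$ with $x(T)=gx(0)$. They satisfy
\[
|x(0)|\le\|(g-I)^{-1}\|\sqrt T\,\|\dot x\|_{L^2},
\]
so $\A$ is coercive on this class. It is weakly lower semicontinuous by Fatou's lemma, and not identically infinite by Lemma \ref{lem:finite}. Let $x$ be a minimizer, extended to $\rr$ by $x(t+T)=gx(t)$.

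For any path with this symmetry, the action on $[s,s+T]$ does not depend on $s$. Hence $x$ is a fixed-end minimizer on every such interval. By Theorem \ref{thm:main}, it is a collision-free solution on $\rr$.
\end{proof}

For example, let two equal masses $q_2=-q_1$ follow a rectilinear Kepler collision-ejection orbit of period $T$. Taking $g=-I$ gives a $2T$-periodic orbit of the massless body that never meets them.

\end{document}
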